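\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\tg}{\widetilde{\fg}_1}
\newcommand{\hg}{\widehat{\fg}_1}
\newcommand{\tc}{\widetilde{\chi}_1}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\GL}{GL}

\newtheorem{Thm}{Theorem}[section]
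\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\title[Simultaneous resolutions for symmetric pairs]{Grothendieck--Springer maps and simultaneous resolutions for arbitrary symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leslie constructed an analogue of the Grothendieck--Springer map for quasi-split symmetric pairs in zero or large characteristic. We extend his theorem to all symmetric pairs in good odd characteristic, and show that the regular locus is exactly the locus over which the resulting square is Cartesian. We then classify the pairs whose quotient map has a simultaneous resolution over the whole space. Besides Grothendieck's example, such resolutions exist for $(\mathfrak{sl}_{2n},\mathfrak{sp}_{2n})$, $(\mathfrak{so}_{2n},\mathfrak{so}_{2n-1})$ and $(\mathfrak e_6,\mathfrak f_4)$, and for no other nontrivial irreducible pair.
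\end{abstract}

\maketitle

Let $G$ be a connected reductive group with Lie algebra $\fg$, over an algebraically closed field $k$. We make the \emph{standard hypotheses}: the characteristic is zero or an odd good prime, $G_{der}$ is simply connected, and $\fg$ has a nondegenerate invariant symmetric bilinear form. The Grothendieck--Springer space $\widetilde{\fg}$ of pairs $(X,B)$, with $B$ a Borel subgroup and $X\in\Lie(B)$, has two basic properties. Over the regular locus it is the pullback of the cover $\ft\to\ft/W$. Over all of $\fg$ it resolves the fibers of $\fg\to\ft/W$ simultaneously.

Let $\theta$ be an involution of $G$, let $\fg=\fg_0\oplus\fg_1$ be the decomposition into its $(+1)$- and $(-1)$-eigenspaces, and put $K=(G^\theta)^\circ$. The analogue of the adjoint quotient is
\[
\chi_1:\fg_1\longrightarrow \fg_1/\!/K=\fa/W_\fa,
\]
where $\fa$ is a Cartan subspace and $W_\fa$ is the little Weyl group. Leslie \cite{Le} proved an analogue of the first property when $\theta$ is quasi-split and the characteristic is zero or greater than twice the Coxeter number. He also gave examples in which the second property fails. In this paper we settle both questions for every involution.

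\subsection{The Grothendieck--Springer map of a symmetric pair}
Let $P_0=LU$ be a minimal $\theta$-split parabolic subgroup with $L=Z_G(\fa)$, and let $\cP=G/P_0$ be the variety of its conjugates. The subspace $\fa\oplus\fu$ is stable under $P_0$, which acts trivially on its quotient $\fa$. So each $P=gP_0g^{-1}$ determines subspaces $\fu_P=g\cdot\fu$ and $\fr_P=g\cdot(\fa\oplus\fu)$, and a canonical isomorphism $\fr_P/\fu_P\cong\fa$. Consider the incidence scheme
\[
\cI=\{(X,P)\in\fg_1\times\cP: X\in\fr_P\},\qquad
\pi(X,P)=X,\qquad \tc(X,P)=X\bmod \fu_P.
\]
We define $\tg\subset\cI$ to be the closure of $K\cdot(\fa\times\{P_0\})$, with its reduced structure. When $\theta$ is quasi-split, $P_0$ is a Borel subgroup and $\tg$ is the irreducible component of $\fg_1\times_\fg\widetilde\fg$ studied in \cite{Le}.

\begin{Thm}\label{Thm: main}
Let $\theta$ be any involution of $G$.
\begin{enumerate}
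\item The map $\pi:\tg\to\fg_1$ is proper and surjective, and the square
\[
\begin{tikzcd}
\tg\ar[r,"\tc"]\ar[d,"\pi"]&\fa\ar[d]\\
\fg_1\ar[r,"\chi_1"]&\fa/W_\fa
\end{tikzcd}
\]
commutes. All fibers of $\tc$ have pure dimension $\dim\cP$. The induced map from $\tg$ to the fiber product is birational and has connected fibers.
\item Over $\fg_1^{reg}$ the square is Cartesian, $\tc$ is smooth, and $\tg=\cI$ as schemes.
\item If $X\in\fg_1$ is not regular, then the fiber of $\tg$ over $X$ has no isolated point. Hence $\fg_1^{reg}$ is the largest open set over which the square is Cartesian.
\end{enumerate}
\end{Thm}

Parts (1) and (2) contain the main theorem of \cite{Le}. Part (3) generalizes the fact that an element of $\fg$ lying in only finitely many Borel subalgebras is regular.

\subsection{Simultaneous resolutions}
One may still hope to resolve $\chi_1$ over all of $\fg_1$ by some other space. We allow any finite base change and require no equivariance.

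\begin{Def}
A \emph{smooth domination} of $\chi_1$ consists of a finite surjective morphism of varieties $S\to\fa/W_\fa$, a smooth morphism $Y\to S$, and a proper surjective $S$-morphism
\[
\rho:Y\longrightarrow\fg_1\times_{\fa/W_\fa}S.
\]
It is a \emph{simultaneous resolution} if $\rho_s$ is birational for every $s\in S(k)$.
\end{Def}

\begin{Thm}\label{Thm: existence}
The following are equivalent:
\begin{enumerate}
\item $\chi_1$ has a simultaneous resolution;
\item $\chi_1$ has a smooth domination;
\item $\rk G=\rk K+\dim\fa$.
\end{enumerate}
When they hold, there is a simultaneous resolution with $S=\fa$ whose total space is a vector bundle over a Bott--Samelson variety of $K$.
\end{Thm}

The nontrivial irreducible pairs satisfying (3) are the diagonal pairs $(\fs\oplus\fs,\fs)$ and
\[
(\mathfrak{sl}_{2n},\mathfrak{sp}_{2n}),\qquad
(\mathfrak{so}_{2n},\mathfrak{so}_{2n-1}),\qquad
(\mathfrak e_6,\mathfrak f_4).
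\]
Only the diagonal ones are quasi-split. In the other cases our resolution modifies the smooth fibers of $\chi_1$ as well as the singular ones. This cannot be avoided.

\begin{Thm}\label{Thm: strict}
The following are equivalent:
\begin{enumerate}
\item $\chi_1$ has a $K$-equivariant simultaneous resolution, with $K$ acting trivially on $S$;
\item $\chi_1$ has a simultaneous resolution which is an isomorphism over the regular semisimple locus;
\item $\theta$ acts trivially on every simple factor of $G_{der}$ that it preserves.
\end{enumerate}
\end{Thm}

Thus the adjoint quotient is essentially the only case in which a single space has both properties of $\widetilde\fg$.

\subsection{Relation to earlier work}
The bundle $G\times^{P_0}(\fz(\fl)\oplus\fu)$ is a standard tool in the theory of sheets \cite{BK}. In characteristic zero, the generic part of $\tg$ comes from Knop's polarized cotangent bundle \cite{Kn}. Cameral covers and regular centralizers of quasi-split pairs are studied in \cite{GP,Le,HM}. The closest work beyond the quasi-split case is that of Fr\"uh \cite{Fr}, who uses sheets over $\mathbb C$ to obtain abelianized cameral data on the regular locus for every real form. It is therefore closely related to Theorem \ref{Thm: main}(2) over $\mathbb C$, and we do not claim the passage from Borel to parabolic subgroups as a new idea. I am not aware of earlier proofs of Theorem \ref{Thm: main}(3) or of Theorems \ref{Thm: existence} and \ref{Thm: strict}.

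Simultaneous resolutions are ruled out in \cite{Le} for $(\mathfrak{sl}_n,\mathfrak{so}_n)$, using for $n>2$ a monodromy argument of Thorne over $\mathbb C$. Our obstruction is the parity of the restricted root multiplicities. Reduction to rank one, and this parity, also govern the nearby cycles of $\chi_1$ \cite{GVX}. Bundles attached to $\theta$-stable Borel and parabolic subgroups appear in \cite{Re,He}. The new step in our construction is to restrict such a bundle to a suitable Schubert variety.

\begin{Rem}
We do not determine the singularities of $\tg$ away from the regular locus, and we do not treat bad characteristic.
\end{Rem}

Sections \ref{S: prelim} and \ref{S: nilp} collect what we need on symmetric pairs and nilpotent elements. Theorem \ref{Thm: main} is proved in Section \ref{S: regular}. In Section \ref{S: stab} we use it to extend Leslie's comparison of cameral covers to all pairs. Theorems \ref{Thm: existence} and \ref{Thm: strict} are proved in Section \ref{S: res}.

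\subsection{Notation}
We write $g\cdot X$ for the adjoint action and $X=X_s+X_n$ for the Jordan decomposition. If $\fh\subset\fg$ is $\theta$-stable, then $\fh_i=\fh\cap\fg_i$. For a cocharacter $\lambda$ of a reductive group $H$, we write $\fh(\lambda;i)$ for its weight spaces and $P_H(\lambda)$ for the parabolic subgroup with Lie algebra $\fh(\lambda;\geq0)$. The flag variety of $H$ is $\cB_H$. We put $\fc=\fa/W_\fa$ and $r=\dim\fa$, and write $\bar a\in\fc$ for the image of $a\in\fa$.

\section{Preliminaries}\label{S: prelim}

\subsection{Symmetric pairs}
Fix a maximal $\theta$-split torus $A$, and put $\fa=\Lie(A)$, $L=Z_G(A)$, $M=L\cap K$ and $W_\fa=N_G(A)/L$. Fix a $\theta$-stable maximal torus $T\supset A$. The nonzero weights of $A$ on $\fg$ form the restricted root system, whose Weyl group is $W_\fa$ \cite{Ri}. Let $m_\alpha$ be the multiplicity of $\alpha$. A choice of positive restricted roots gives $P_0=LU$, and $\theta(P_0)$ is opposite to $P_0$. The group
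\[
K^*=\{g\in G:g^{-1}\theta(g)\in Z(G)\}
\]
normalizes $K$ and preserves $\fg_1$.

The following results are due to Kostant and Rallis \cite{KR} in characteristic zero and to Levy \cite[\S\S2--6]{Lv} in positive characteristic. Part (a) needs only that the characteristic be good and different from $2$.

\begin{Prop}\label{Prop: KRL}\leavevmode
\begin{enumerate}
\item[(a)] We have $\fz_\fg(\fa)=\fl$ and $\fl_1=\fa$. Every semisimple element of $\fg_1$ is $K$-conjugate to an element of $\fa$.
\item[(b)] The invariant form on $\fg$ can be chosen $\theta$-invariant.
\item[(c)] The quotient $\fg_1/\!/K\cong\fc$ is an affine space, and $\chi_1$ is $K^*$-invariant. We have $\chi_1(X)=\bar a$ if and only if $X_s\in K\cdot a$.
\item[(d)] For $X\in\fg_1$ we have $\dim\fz_\fg(X)\geq\dim\fl$, with equality exactly when $X$ is regular. In that case $\dim\fz_{\fg_1}(X)=r$, and $[\fg_0,X]$ has codimension $r$ in $\fg_1$.
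\item[(e)] Every fiber of $\chi_1$ has pure codimension $r$. Its regular elements are dense in it and form one $K^*$-orbit. The map $\chi_1$ is smooth on $\fg_1^{reg}$.
\end{enumerate}
\end{Prop}

In particular $\dim\fg_1=r+\dim\cP$, and $\chi_1$ is flat with reduced fibers.

For $a\in\fa$, the centralizer $Z_G(a)$ is connected \cite{St}. It is a $\theta$-stable Levi subgroup, it satisfies the standard hypotheses, and $A$ is a maximal $\theta$-split torus in it. Let $\fa^{rs}$ be the complement of the hyperplanes $\fa_\alpha=\ker d\alpha$. For $a\in\fa^{rs}$ we have $Z_G(a)=L$ and $\chi_1^{-1}(\bar a)=K\cdot a\cong K/M$.

The next lemma is well known. We recall the proof, which follows Richardson's argument for groups \cite{Ri}.

\begin{Lem}\label{Lem: conj}
If $a,a'\in\fa$ are $G$-conjugate, then $\bar a=\bar a'$.
\end{Lem}

\begin{proof}
Let $a'=g\cdot a$ and $x=g^{-1}\theta(g)$. Then $x$ fixes $a$ and $\theta(x)=x^{-1}$. The unipotent part $x_u$ has a unique square root $v$ in the closed subgroup it generates. Replacing $g$ by $gv$ replaces $x$ by $x_s$, so we may assume that $x$ is semisimple. A semisimple element of the form $g^{-1}\theta(g)$ lies in a maximal $\theta$-split torus $A'$ \cite[6.3]{Ri}. By Proposition \ref{Prop: KRL}(a) for $Z_G(x)^\circ$, we may choose $A'$ so that also $a\in\Lie(A')$. Take $b\in A'$ with $b^2=x$. Then $gb$ lies in $G^\theta\subset K^*$ and sends $a$ to $a'$.
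\end{proof}

\subsection{The fiber product}
Put $\hg=\fg_1\times_\fc\fa$. Let $\hg^{reg}$ and $\hg^{rs}$ be the preimages of $\fg_1^{reg}$ and $\fa^{rs}$.

\begin{Lem}\label{Lem: normal}
The scheme $\hg$ is a normal variety, flat over $\fa$. The open set $\hg^{reg}$ is smooth over $\fa$, and its complement has codimension at least $2$.
\end{Lem}

\begin{proof}
Flatness and smoothness follow by base change. By flatness $\hg^{rs}$ is dense, and it is the image of the irreducible variety $K\times\fa^{rs}$. The complement of $\hg^{reg}$ lies over $\bigcup\fa_\alpha$ and is nowhere dense in each fiber, so it has codimension at least $2$. Finally, $\hg$ is finite and flat over $\fg_1$, hence Cohen--Macaulay, and Serre's criterion applies.
\end{proof}

\section{Nilpotent elements of centralizers}\label{S: nilp}

Fix $a\in\fa$ and put $H=Z_G(a)$. Choose a positive definite form $(\ ,\ )$ on $X_*(T)_{\mathbb Q}$ that is invariant under $\theta$ and the Weyl group of $G$. It defines a conjugation-invariant norm on the cocharacters of $H$.

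We use associated cocharacters in place of $\mathfrak{sl}_2$-triples. If $\lambda$ is associated to a nilpotent element $y\in\fh$, then
\begin{equation}\label{eq: assoc}
y\in\fh(\lambda;2),\qquad Z_H(y)\subset P_H(\lambda),\qquad
\dim\fz_\fh(y)=\dim\fh(\lambda;0)+\dim\fh(\lambda;1).
\end{equation}
Moreover, $\lambda$ is optimal in the sense of Kempf and Rousseau. That is, for every cocharacter $\nu$ of $H$,
\begin{equation}\label{eq: optimal}
y\in\fh(\nu;\geq2)\quad\Longrightarrow\quad\|\lambda\|\leq\|\nu\|.
\end{equation}
See \cite[\S5]{Ja}, \cite{Pr} and \cite[Theorem 21]{Mc}.

\begin{Prop}[{\cite{KR}, \cite[\S5]{Lv}}]\label{Prop: omega}
Every nilpotent $y\in\fh_1$ has an associated cocharacter $\lambda$ with values in $(H^\theta)^\circ$. There is a cocharacter $\omega$ of $A\cap H_{der}$ with $\langle\alpha,\omega\rangle=2$ for all simple restricted roots $\alpha$ of $H$, and $y$ is regular in $\fh_1$ if and only if $\lambda$ is $H$-conjugate to $\omega$.
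\end{Prop}

Here the positive roots of $H$ are those determined by $P_0$. Thus
\begin{equation}\label{eq: omega}
P_H(\omega)=P_0\cap H,\qquad \fh(\omega;0)=\fl,\qquad \fh(\omega;1)=0,\qquad \fh(\omega;\geq2)=\fu\cap\fh.
\end{equation}
Since $\fz_\fg(a+y)=\fz_\fh(y)$, the element $y$ is regular in $\fh_1$ if and only if $a+y$ is regular in $\fg_1$.

\begin{Lem}\label{Lem: unique}
Let $y\in\fh_1$ be regular nilpotent, with associated cocharacter $h_0\omega h_0^{-1}$, where $h_0\in H$. For $h\in H$, we have $h^{-1}\cdot y\in\fu$ if and only if $h\in h_0(P_0\cap H)$.
\end{Lem}

\begin{proof}
The element $e=h_0^{-1}\cdot y$ lies in $\fh(\omega;2)\subset\fu$, which gives one implication. Suppose that $h^{-1}\cdot y\in\fu$. The centralizers of $e$ and $h^{-1}\cdot y$ have dimension $\dim\fl$, so their $(P_0\cap H)$-orbits are both dense in $\fu\cap\fh$. Hence $h^{-1}\cdot y=p\cdot e$ with $p\in P_0\cap H$. Then $h_0^{-1}hp\in Z_H(e)\subset P_0\cap H$ by \eqref{eq: assoc} and \eqref{eq: omega}.
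\end{proof}

\section{The Cartesian square over the regular locus}\label{S: regular}

In this section we prove Theorem \ref{Thm: main}. Put $j=(\pi,\tc):\cI\to\fg_1\times\fa$. This map is proper. It is also $K^*$-equivariant, with $K^*$ acting trivially on $\fa$.

\subsection{Points of the incidence scheme}

\begin{Lem}\label{Lem: points}
The image of $j$ is $\hg$, and so is the image of $j|_{\tg}$. If $X_s=a\in\fa$, then
\[
j^{-1}(X,a)=\{(X,hP_0h^{-1}): h\in Z_G(a),\ h^{-1}\cdot X_n\in\fu\}
\]
as sets. The map $j$ is injective over $\fg_1^{reg}$.
\end{Lem}

\begin{proof}
Let $j(X,gP_0g^{-1})=(X,a)$, so that $g^{-1}\cdot X\in a+\fu$. Every element of $a+\fu$ is $U$-conjugate to an element of $a+\fz_\fu(a)$, because $\ad(a)$ is invertible on the remaining root spaces. After changing $g$ by an element of $U$, we therefore have $g^{-1}\cdot X_s=a$ and $g^{-1}\cdot X_n\in\fu$. Proposition \ref{Prop: KRL} and Lemma \ref{Lem: conj} give $\chi_1(X)=\bar a$. If $X_s=a$, then $g\in Z_G(a)$. This gives one inclusion in the formula, and the other is clear.

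The set $j(\tg)$ is closed and contains $\hg^{rs}$, so it equals $\hg$. Every point of $\hg$ is $K$-conjugate to a point $(X,a)$ with $X_s=a$, so the last assertion follows from Lemma \ref{Lem: unique}.
\end{proof}

\subsection{Over the regular locus}

\begin{Prop}\label{Prop: iso}
The map $j$ restricts to an isomorphism of schemes $\cI^{reg}\to\hg^{reg}$.
\end{Prop}

\begin{proof}
Let $(X,P)\in\cI$ with $X$ regular. The operator $\ad(X)$ sends $\fp$ to $\fu_P$, so its kernel on $\fp$ has dimension at least $\dim\fl=\dim\fz_\fg(X)$. Therefore
\[
\fz_\fg(X)\subset\fp\qquad\text{and}\qquad[\fp,X]=\fu_P.
\]
The Zariski tangent space of $\cI$ at $(X,P)$ is
\[
\{(X',\xi)\in\fg_1\oplus\fg/\fp: X'-[\xi,X]\in\fr_P\},
\]
and $d\tc$ sends $(X',\xi)$ to the class of $X'-[\xi,X]$ modulo $\fu_P$. On the kernel of $d\tc$ we thus have $X'-[\xi,X]\in[\fp,X]$. This has two consequences. First, $X'\in[\fg,X]\cap\fg_1=[\fg_0,X]$. Second, $X'=0$ forces $\xi\in\fp+\fz_\fg(X)=\fp$. So $dj$ is injective, and the tangent space has dimension at most $r+\dim[\fg_0,X]=\dim\fg_1$.

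The map $\cI^{reg}\to\fg_1^{reg}\times\fa$ is now proper, injective and unramified, so it is a closed immersion. Its image is the variety $\hg^{reg}$, of dimension $\dim\fg_1$. By the bound on tangent spaces, $\cI^{reg}$ is smooth, hence reduced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: main}(1) and (2)]
Since $\tg$ is reduced, Lemma \ref{Lem: points} shows that $j$ induces a proper surjection $\tg\to\hg$. So the square commutes, and $\pi$ is proper and surjective. Proposition \ref{Prop: iso} gives $\tg^{reg}=\cI^{reg}\cong\hg^{reg}$, which is (2). The fibers of $\tg\to\hg$ are connected by Lemma \ref{Lem: normal} and Zariski's main theorem.

It remains to compute the dimension of the fibers of $\tc$. The fiber of $\cI$ over $(a,P)\in\fa\times\cP$ is empty or a translate of $\fg_1\cap\fu_P=(\fg_0+\fp)^\perp$. As $\fg_0\cap\fp$ is the Lie algebra of $(P\cap\theta P)^\theta$, the dimension of this space is the codimension of the $K$-orbit of $P$. There are finitely many $K$-orbits on $\cP$ \cite{Sp}, so the fibers of $\tc$ have dimension at most $\dim\cP$. Every component has at least this dimension, because $\tg$ is irreducible of dimension $r+\dim\cP$.
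\end{proof}

\begin{Rem}
Two of the explicit descriptions in \cite{Le} need adjustment, even for quasi-split pairs. Neither affects the main theorem of that paper.

First, $\cI$ can be larger than $\tg$. Let $\theta$ be the involution of $\GL_3$ defined by $k^3=V_+\oplus V_-$, with $\dim V_-=1$. On $\tg$, wherever $XV_-\neq0$, the line of the flag lies in $V_-+XV_-$. Indeed, this is a closed condition, and it holds for eigenlines with nonzero eigenvalue. But if $XV_+=0$, then every flag $\ell\subset V_+$ gives a point of $\cI$ over $X$.

Second, for $(X,B)\in\tg^{reg}$ the group $B\cap\theta(B)$ can be larger than $Z_B(X_s)$. Take $\theta(g)={}^tg^{-1}$ on $\GL_3$, $v=e_1+\sqrt{-1}\,e_3$ and $X=\mathrm{diag}(0,1,0)+v\,{}^tv$. The stabilizer $B$ of the flag $kv\subset v^\perp$ is $\theta$-stable and $X\in\Lie(B)$. Lemmas \ref{Lem: unique} and \ref{Lem: points} describe the fibers in general.
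\end{Rem}

\subsection{Away from the regular locus}
Let $\Omega\subset\hg$ be the largest open set over which $\tg\to\hg$ is an isomorphism, and let $\phi:\Omega\to\cP$ be the resulting morphism. As $\tg$ is the closure of $\cI^{reg}$, the set $\Omega$ is $K^*$-stable and $\phi$ is equivariant. By Zariski's main theorem, a point of $\tg$ that is isolated in its fiber over $\fg_1$ lies over $\Omega$. So Theorem \ref{Thm: main}(3) amounts to the equality $\Omega=\hg^{reg}$.

\begin{Lem}\label{Lem: section}
Let $\mu$ be a character of $L$ that is trivial on $M$, and let $\cL=G\times^{P_0}k_\mu$. Then $\phi^*\cL$ has a nowhere vanishing $K$-invariant section on $\Omega$.
\end{Lem}

\begin{proof}
Since $\fg_0+\Lie(P_0)=\fg$, the $K$-orbit of $P_0$ is open and isomorphic to $K/M$. On it $\cL$ has a nowhere vanishing $K$-invariant section $\sigma$. This section is unique up to a scalar, so it is a $K^*$-eigenvector. The rational section $\phi^*\sigma$ is invertible on $\hg^{rs}$, and its divisor is $K^*$-invariant.

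Let $D_\alpha\subset\hg^{reg}$ be the divisor of the function $d\alpha$. It is smooth over $\fa_\alpha$. So it is reduced, and its components are disjoint and dominate $\fa_\alpha$. By Proposition \ref{Prop: KRL}(e), $K^*$ permutes these components transitively. Hence the divisor of $\phi^*\sigma$ on $\hg^{reg}$ has the form $\sum n_\alpha D_\alpha$. The section $\phi^*\sigma\cdot\prod(d\alpha)^{-n_\alpha}$ is invertible on $\hg^{reg}$, and therefore on $\Omega$ by Lemma \ref{Lem: normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: main}(3)]
Let $(X,a)\in\Omega$. We must show that $X$ is regular, and we may assume that $X_s=a$. Let $H$ and $\omega$ be as in Section \ref{S: nilp}. The linear form $(\omega,\cdot\,)$ vanishes on the coroots of $L$ and is negated by $\theta$. So a positive multiple $\mu$ of it is a character of $L$ trivial on $M$. Let $c$ be the section given by Lemma \ref{Lem: section}.

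Let $\mathcal N$ be an irreducible component of the nilpotent cone of $\fh_1$ containing $X_n$, and put
\[
\mathcal N'=\{y\in\mathcal N:(a+y,a)\in\Omega\}.
\]
We write $\phi(y)$ and $c(y)$ for the values at $(a+y,a)$. The open set $\mathcal N'$ contains $X_n$, and it contains the regular elements of $\mathcal N$, which are dense. For $y\in\mathcal N'$ choose an associated cocharacter $\lambda_y$ in $(H^\theta)^\circ$. Since $\lambda_y(t)\cdot y=t^2y$, the set $\mathcal N'$ is stable under scaling.

By Lemma \ref{Lem: points}, $\phi(ty)=\phi(y)$ for regular $y$, and hence for all $y\in\mathcal N'$. Thus $c(ty)/c(y)$ is a unit on the irreducible variety $\mathbb G_m\times\mathcal N'$, equal to $1$ at $t=1$. It is therefore $t^d$ for an integer $d$ independent of $y$. By invariance of $c$, for every $y\in\mathcal N'$,
\begin{equation}\label{eq: weight}
\lambda_y\text{ fixes }\phi(y)\text{ and acts on the line }\cL_{\phi(y)}\text{ with weight }2d.
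\end{equation}

First take $y$ regular, with $\lambda_y=h_0\omega h_0^{-1}$. Then $\phi(y)=h_0P_0h_0^{-1}$ by Lemmas \ref{Lem: unique} and \ref{Lem: points}. So \eqref{eq: weight} gives $2d=\langle\mu,\omega\rangle$.

Now take $y=X_n$. By Lemma \ref{Lem: points}, $\phi(y)=hP_0h^{-1}$ with $h\in H$ and $h^{-1}\cdot y\in\fh(\omega;\geq2)$. The cocharacter $\lambda=h^{-1}\lambda_yh$ takes values in $P_0\cap H$. After changing $h$ by an element of this group, it takes values in $T$. Then \eqref{eq: weight} gives $2d=\langle\mu,\lambda\rangle$, so $(\omega,\lambda)=(\omega,\omega)$. On the other hand, $\lambda$ is associated to $h^{-1}\cdot y$, so $\|\lambda\|\leq\|\omega\|$ by \eqref{eq: optimal}. Hence
\[
\|\lambda-\omega\|^2=\|\lambda\|^2-\|\omega\|^2\leq0.
\]
Thus $\lambda=\omega$, and $X$ is regular by Proposition \ref{Prop: omega}.
\end{proof}

\section{The space of regular stabilizers}\label{S: stab}

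Leslie's first application of his theorem is an analogue of the comparison of covers in \cite[\S10]{DG}. It too extends to all pairs.

The points of the closure of $K\cdot\fa$ in the Grassmannian of $r$-planes in $\fg_1$ are abelian subspaces. Let $\cC$ be the open subvariety of those which contain a regular element. Let $\widetilde\cC\subset\cC\times\cP$ be the closed subscheme of pairs $(\fs,P)$ with $\fs\subset\fr_P$.

\begin{Thm}
The map $\varphi(X)=\fz_{\fg_1}(X)$ is a smooth surjection $\fg_1^{reg}\to\cC$, and both squares in
\[
\begin{tikzcd}
\fa\ar[d]&\tg^{reg}\ar[l]\ar[r]\ar[d]&\widetilde\cC\ar[d]\\
\fc&\fg_1^{reg}\ar[l,"\chi_1"']\ar[r,"\varphi"]&\cC
\end{tikzcd}
\]
are Cartesian. Hence $\cC$ and $\widetilde\cC$ are smooth, and each of the covers $\widetilde\cC\to\cC$ and $\fa\to\fc$ is \'etale-locally a pullback of the other.
\end{Thm}

\begin{proof}
By Proposition \ref{Prop: KRL}(d), $\varphi$ is a morphism to the Grassmannian. It takes values in $\cC$ because $K\cdot\fa^{rs}$ is dense in $\fg_1$. If $\fs\in\cC$ contains a regular element $X$, then $\fs=\varphi(X)$ by dimension. So $X\mapsto(X,\varphi(X))$ identifies $\fg_1^{reg}$ with an open subset of the tautological bundle on $\cC$, and $\varphi$ is smooth and surjective.

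Since $X\in\varphi(X)$, the scheme $\fg_1^{reg}\times_\cC\widetilde\cC$ is a closed subscheme of $\cI^{reg}$. It contains $K\cdot(\fa^{rs}\times\{P_0\})$, which is dense in the reduced scheme $\cI^{reg}=\tg^{reg}$. So the right square is Cartesian. The left square is Cartesian by Theorem \ref{Thm: main}. The last assertions hold because smoothness descends along smooth surjections, and such maps have sections \'etale-locally.
\end{proof}

\section{Existence of simultaneous resolutions}\label{S: res}

For an indivisible restricted root $\alpha$, put $d_\alpha=1+m_\alpha+m_{2\alpha}$.

\subsection{The local structure along a wall}

\begin{Lem}\label{Lem: wall}
Let $S\to\fc$ be finite and surjective, and let $\alpha$ be an indivisible restricted root. There exist a nondegenerate quadratic space $(V,q)$ of dimension $d_\alpha$, an open neighborhood $\Delta$ of $0\in\mathbb A^1$, a finite surjection $f:C\to\Delta$ from a smooth connected curve, and a morphism $C\to S$ with the following properties.
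\begin{enumerate}
\item The points of $C\setminus f^{-1}(0)$ lie over $\fa^{rs}/W_\fa$.
\item If $Q=\{(v,c)\in V\times C:q(v)=f(c)\}$, there is a smooth $C$-morphism $K\times Q\to\fg_1\times_\fc C$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $a$ be a general point of $\fa_\alpha$, and put $H=Z_G(a)=Z_G(\fa_\alpha)$. The group $W_\fa$ acts faithfully on $\fa$, since $Z_G(\fa)=L$. For every restricted root $\beta$ of $H$, the element $s_\beta$ therefore acts on $\fa$ as a nontrivial orthogonal involution fixing $\fa_\alpha$ pointwise. So the form is nondegenerate on $\fa_\alpha$, and $s_\beta=s_\alpha$. It follows that the restricted roots of $H$ are those proportional to $\alpha$, and that the stabilizer $N_H(A)/L$ of $a$ in $W_\fa$ is $\{1,s_\alpha\}$.

Write $\fh_1=\fa_\alpha\oplus V$ orthogonally, and let $q$ be the quadratic form on $V$. Then $\dim V=d_\alpha$. The quotient map of $\fh_1$ is
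\[
\fh_1\longrightarrow\fc_H=\fa/\langle s_\alpha\rangle=\fa_\alpha\times\mathbb A^1,\qquad z+v\longmapsto(z,q(v)),
\]
because these invariants restrict to generators of $k[\fa]^{s_\alpha}$. The map $\fc_H\to\fc$ is \'etale at $(a,0)$. Let $\fh_1'\subset\fh_1$ be the set of $y$ for which $\ad(y)$ is invertible on $\fg/\fh$. It is the preimage of an open neighborhood of $(a,0)$ in $\fc_H$, and the action map $K\times\fh_1'\to\fg_1$ is smooth.

Choose $\Delta$ so that $\{a\}\times\Delta$ lies in this neighborhood and in the \'etale locus. Let $C$ be the normalization of an irreducible component of $\Delta\times_\fc S$ dominating $\Delta$. Then (1) holds. By \'etaleness, $Q=\fh_1'\times_{\fc_H}C$ is open in $\fh_1'\times_\fc C$, and (2) follows by base change.
\end{proof}

Pulling back a smooth domination along these maps, we obtain a proper surjection
\[
\rho':Y'\longrightarrow K\times Q,\qquad\text{with $Y'$ smooth over $C$.}
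\]

\subsection{Two obstructions}
We use the refined intersection products of \cite[Chapters 6 and 8]{Fu}.

\begin{Prop}\label{Prop: parity}
If $\chi_1$ has a smooth domination, then every $d_\alpha$ is odd.
\end{Prop}

\begin{proof}
Suppose that $d_\alpha$ is even, and write $V=\Lambda_1\oplus\Lambda_2$ with both $\Lambda_i$ totally isotropic. Put
\[
E=K\times q^{-1}(\Delta),\qquad E_i=K\times\Lambda_i\quad(i=1,2),\qquad E_0=K\times\{0\}.
\]
The subvarieties $E_1$ and $E_2$ of $E$ meet transversally along $E_0$. The composite $\psi:Y'\to K\times Q\to E$ is proper and surjective. Replace $Y'$ by a connected component that surjects onto $E$, so that $Y'$ is a smooth variety. Let $z_i\in A_*(\psi^{-1}E_i)$ be the refined pullback of $[E_i]$, for $i=0,1,2$. Then
\[
z_1\cdot z_2=z_0\quad\text{in }A_*(\psi^{-1}E_0).
\]

Let $D\subset Y'$ be the union of the fibers of $Y'\to C$ over the zeros of $f$. It is a smooth divisor with trivial normal bundle $N_D$. Since $q$ vanishes on $\Lambda_1$ and $\Lambda_2$, both $z_1$ and $z_2$ are supported on $D$. Apply the excess intersection formula \cite[Theorem 6.3]{Fu} to the diagonals $\delta_{Y'}$ and $\delta_D$. The excess bundle is $N_D$, so
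\[
z_0=\delta_{Y'}^!(z_1\times z_2)=c_1(N_D)\cap\delta_D^!(z_1\times z_2)=0.
\]
Now choose a closed subvariety $Z\subset Y'$ that is generically finite of degree $e>0$ over $E$. The projection formula gives $\psi_*([Z]\cdot z_0)=e[E_0]$, which is nonzero in $A_*(E_0)$. This is a contradiction.
\end{proof}

\begin{Prop}\label{Prop: factorial}
If $\chi_1$ has a simultaneous resolution that is an isomorphism over the regular semisimple locus, then every $d_\alpha$ is at most $3$.
\end{Prop}

\begin{proof}
Suppose that $d_\alpha\geq4$. The variety $K\times Q$ is a hypersurface in a smooth variety. Its singular locus lies in $K\times\{0\}\times f^{-1}(0)$, which has codimension $d_\alpha$. A local complete intersection that is regular in codimension at most $3$ is locally factorial \cite[XI, 3.14]{SGA2}, so $K\times Q$ is locally factorial.

The map $\rho'$ is an isomorphism over $C\setminus f^{-1}(0)$. It is birational on the remaining fibers, so by flatness over $C$ it is \'etale at their generic points. Thus $\rho'$ is proper and birational, and its exceptional locus contains no divisor. Over a locally factorial target the exceptional locus has pure codimension one \cite[21.12.12]{EGA}, so $\rho'$ is an isomorphism. This is impossible, because the fiber of $Q$ over a zero of $f$ is a singular cone.
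\end{proof}

\subsection{The remaining pairs}
Put $T_0=(T^\theta)^\circ$. The following lemma and the list after it are classical.

\begin{Lem}\label{Lem: rank}
All the $d_\alpha$ are odd if and only if $Z_G(T_0)=T$, and this holds if and only if $\rk G=\rk K+r$.
\end{Lem}

\begin{proof}
Call a root $\gamma$ of $T$ real if $\theta\gamma=-\gamma$. Then $Z_G(T_0)=T$ means that no root is real. The involution $\gamma\mapsto-\theta\gamma$ acts on the $d_\alpha-1$ roots that restrict to $\alpha$ or $2\alpha$. Its fixed points are the real ones. These are positively proportional, so there is at most one. This proves the first equivalence.

The rank condition says that $T_0$ is a maximal torus of $K$, which is true if $Z_G(T_0)=T$. Conversely, if $x$ is a root vector for a real root, then $x+\theta x$ is an element of $\fg_0\setminus\Lie(T_0)$ fixed by $T_0$. So $T_0$ is not maximal.
\end{proof}

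Assume these conditions in this subsection and the next. A general cocharacter $\nu$ of $T_0$ defines a $\theta$-stable Borel subgroup $B=TN$ of $G$ and a Borel subgroup $B_K=B\cap K$ of $K$. The $\theta$-fixed roots are the roots of $L$, and $\theta$ is trivial on their root spaces because $\fl_1=\fa$. So $\theta$ preserves a pinning of $G_{der}$. It cannot exchange two adjacent simple roots, since it would act by $-1$ on the root space of their sum. Each $\theta$-orbit of simple factors is therefore of one of the following types.
\[
\begin{array}{c|c|c|c}
G&K&M&m_\alpha\\\hline
\Phi&\Phi&\Phi&\text{no restricted roots}\\
\Phi\times\Phi&\Phi&\text{torus}&2\\
A_{2n-1}\ (n\geq2)&C_n&A_1^n&4\\
D_{n+1}\ (n\geq3)&B_n&D_n&2n\\
E_6&F_4&D_4&8
\end{array}
\]
In the last three rows, the roots of $M$ are the long roots of $K$. Conversely, all these pairs satisfy the rank condition.

The group $M$ is connected. Indeed, $N_M(T_0)/T_0$ embeds in $N_L(T)/T$, and the latter is the Weyl group of $M^\circ\supset L_{der}$. We regard $\cB_M$ as the $M$-orbit of the base point of $\cB_K=K/B_K$.

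\begin{Lem}\label{Lem: Schubert}
Some Schubert variety in $\cB_K$, of dimension complementary to that of $\cB_M$, has intersection number $1$ with $\cB_M$.
\end{Lem}

\begin{proof}
On a projective homogeneous variety, a product of effective classes is effective \cite{Kl}, and an effective class is a nonnegative integral combination of Schubert classes. So it suffices to find an effective class of degree $1$ on $\cB_M$. We may treat the factors separately. In the first row of the table take a point, and in the second take all of $\cB_K$.

We treat the pairs $(K,M)$ of types $(C_n,A_1^n)$, $(B_n,D_n)$ and $(F_4,D_4)$ by induction on the rank. For $n=1$ they are covered by the two cases just discussed. Let $R\supset B_K$ be the maximal parabolic subgroup whose Levi factor $K'$ has as its roots those orthogonal to $\epsilon_1$, in the usual coordinates. The pair $(K',M\cap K')$ has type $(C_{n-1},A_1^{n-1})$, $(B_{n-1},D_{n-1})$ or $(B_3,D_3)$, respectively.

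We first find an effective class $\sigma$ on $K/R$ of degree $1$ on $F=M/(M\cap R)$. In type $C_n$, $F$ is a line in $\mathbb P^{2n-1}$, and we take a hyperplane. In type $B_n$, $F$ is a hyperplane section of a quadric of dimension $2n-1$, and we take a line.

In type $F_4$, the weight $\epsilon_1$ is the highest short root. Let $\eta$ be the corresponding ample class on $K/R$. It restricts to the hyperplane class of the six-dimensional quadric $F$, so $\eta^6\cdot F=2$. The Schubert classes $\sigma_\gamma$ of $K/R$ are indexed by the short roots $\gamma$, and for positive $\gamma$ the codimension is $8-\mathrm{ht}(\gamma)$. In terms of the simple roots, the short roots giving codimensions $0,1,\dots,6$ are
\[
1232;\quad1231;\quad1221;\quad1121;\quad0121,\,1111;\quad0111,\,1110;\quad0011,\,0110.
\]
By Chevalley's formula \cite{Ch}, $\sigma_{\gamma'}$ occurs in $\eta\,\sigma_\gamma$ whenever $\gamma-\gamma'$ is a simple root. There are two chains of such steps from $1232$ to $0011$, and three from $1232$ to $0110$. Thus $\eta^6=b\,\sigma_{0011}+b'\sigma_{0110}$ with $b\geq2$ and $b'\geq3$. The equation
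\[
2=b\,(\sigma_{0011}\cdot F)+b'(\sigma_{0110}\cdot F)
\]
in nonnegative integers forces $\sigma_{0011}\cdot F=1$. We take $\sigma=\sigma_{0011}$.

The projection $p:\cB_K\to K/R$ has fiber $\cB_{K'}$. It restricts to a fibration $\cB_M\to F$ with fiber $\cB_{M\cap K'}$. By induction, some Schubert class of $\cB_{K'}$ has degree $1$ on $\cB_{M\cap K'}$. This class is the restriction of the Schubert class $\tau$ of $\cB_K$ indexed by the same Weyl group element. Then $p_*(\tau\cdot[\cB_M])=[F]$, so the effective class $p^*\sigma\cdot\tau$ has degree $1$ on $\cB_M$.
\end{proof}

\subsection{Construction of the resolution}
We have $\fb_1=\fa\oplus\fn_1$, and $B_K$ acts trivially on $\fb_1/\fn_1=\fa$. Put $\mathbf Y=K\times^{B_K}\fb_1$. The cocharacter $\nu$ contracts $a+\fn_1$ to $a$, so $\chi_1(a+\fn_1)=\bar a$. We obtain a proper morphism
\[
\mathbf Y\longrightarrow\hg,\qquad[g,X]\longmapsto(g\cdot X,\ X\bmod\fn_1).
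\]
Let $\Sigma\to\cB_K$ be a Bott--Samelson resolution of the Schubert variety of Lemma \ref{Lem: Schubert}. Set
\[
Y=\Sigma\times_{\cB_K}\mathbf Y,
\]
and let $\rho:Y\to\hg$ be the induced proper morphism.

\begin{Prop}\label{Prop: construction}
The map $\rho$ is a simultaneous resolution over $S=\fa$.
\end{Prop}

\begin{proof}
The variety $Y$ is an affine bundle over $\Sigma\times\fa$. So it is smooth over $\fa$, with irreducible fibers $Y_a$.

Let $a\in\fa^{rs}$. The orbit of $a$ under the unipotent group $N\cap K$ is closed and has tangent space $[\fn_0,a]=\fn_1$, so it equals $a+\fn_1$. Hence $\mathbf Y_a\to\chi_1^{-1}(\bar a)$ is the smooth projection $K/(B_K\cap M)\to K/M$. Its fiber over $a$ is $\cB_M\subset\cB_K$. It follows that $\dim Y_a=\dim K/M$. The degree of $Y_a\to K/M$ is the degree of its refined fiber over the point $a$. By commutativity of Gysin maps \cite[Theorem 6.4]{Fu}, this is $\Sigma\cdot\cB_M=1$.

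In particular $\dim Y=\dim\hg$, so $\rho_*[Y]=e[\hg]$ for an integer $e\geq0$. Both varieties are flat over $\fa$, and proper pushforward commutes with Gysin restriction to a fiber \cite[Theorem 6.2]{Fu}. So for \emph{every} $a\in\fa$ we have an equality of top-dimensional cycles
\[
(\rho_a)_*[Y_a]=e\,[\chi_1^{-1}(\bar a)].
\]
Taking $a\in\fa^{rs}$ gives $e=1$. For arbitrary $a$, the variety $Y_a$ is irreducible and $\chi_1^{-1}(\bar a)$ is reduced and equidimensional. The equality then says that $\rho_a$ is surjective and birational.
\end{proof}

\begin{Ex}
For $(\mathfrak{so}_{2n},\mathfrak{so}_{2n-1})$, the variety $\hg$ is the cone $\{(x,y)\in k^n\times k^n:\sum x_iy_i=0\}$, and the map to $\fa$ is $x_1-y_1$. A simultaneous resolution is
\[
Y=\{(x,y,\ell):\ell\in\mathbb P^{n-1},\ x\in\ell,\ y\in\ell^\perp\}.
\]
It is smooth over $\fa$ because $x_1-y_1$ vanishes identically on no maximal isotropic subspace $\ell\oplus\ell^\perp$. For $n=2$ this is Grothendieck's resolution for $\mathfrak{sl}_2$. For $n>2$ it has fiber $\mathbb P^{n-2}$ over each point $(0,y)$ with $y\neq0$.
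\end{Ex}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{Thm: existence}]
By definition (1) implies (2). By Proposition \ref{Prop: parity} and Lemma \ref{Lem: rank}, (2) implies (3). By Proposition \ref{Prop: construction}, (3) implies (1) and the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: strict}]
Assume (1). Each $\rho_s$ is proper, birational and equivariant, so it is an isomorphism over the open $K$-orbits of its target. These make up the regular locus of the fiber. Since source and target of $\rho$ are flat over $S$, it is an isomorphism over the whole regular locus. This gives (2).

Assume (2). By Theorem \ref{Thm: existence}, all factors occur in the table. By Proposition \ref{Prop: factorial}, every $m_\alpha$ is at most $2$, so only the first two rows occur. This is (3).

Assume (3). Then the rank condition holds, and only the first two rows occur. The simple factors fixed by $\theta$ act trivially on $\fg_1$. So $MB_K$ is a parabolic subgroup of $K$ preserving $\fb_1$, and $\cB_K=\cB_M\times K/MB_K$. In Proposition \ref{Prop: construction} we may take $\Sigma$ to be the second factor. Then $Y=K\times^{MB_K}\fb_1$ and $\rho$ is equivariant, which gives (1).
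\end{proof}

\end{document}
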